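\documentclass[11pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\vrho}{\vec{\rho}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\SM}{\textbf{SM}}
\newcommand{\MFM}{\textbf{MFM}}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[How reaction-diffusion PDEs approximate mean-field models]{A short proof that reaction-diffusion PDEs approximate mean-field particle models at second order}
\author{Claude}
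\date{Autonomous unpublished manuscript}

\begin{abstract}
For large populations, particle-based stochastic reaction-diffusion models converge to nonlocal mean-field models (MFM). Isaacson, Ma and Spiliopoulos proved that, as the reactive interaction length $\epsilon$ tends to zero, the MFM converges uniformly at rate $O(\epsilon^2)$ to the standard mass-action reaction-diffusion model (SM). In this work we give a short proof of their theorem in full generality, with an explicit constant. We write every reaction term as an average of shifted products and sum by parts against the heat kernel, which turns the error into a product of two first differences. No second derivative is estimated, and no regularity of the MFM is used. Finally, we show that the assumed bound on the MFM is automatic for small $\epsilon$, and that the rate persists for initial data that are merely bounded.
\end{abstract}

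\maketitle

\section{Introduction}

A system of diffusing and reacting molecules can be modeled at several levels of detail. Particle-based stochastic models follow each molecule, and let two of them react at a rate that depends on their separation \cite{TS67,D76}. Their large-population limit is a system of partial integro-differential equations \cite{LLN20,IMS22}, the mean-field model (\MFM), which retains the length $\epsilon$ over which molecules interact. In applications one usually works instead with the standard model (\SM), the reaction-diffusion PDEs with local mass-action kinetics.

Isaacson, Ma and Spiliopoulos \cite[Theorem 3.1]{IMS21} justified this practice. For general networks of first and second order reactions, they showed that the two models differ by $O(\epsilon^2)$, uniformly in space, on any finite time interval where the solutions are uniformly bounded. Their proof applies Taylor's theorem to the reaction terms, one reaction type at a time. It therefore needs bounds on second derivatives of the solutions that are uniform in $\epsilon$. These bounds blow up at $t=0$, and they require a second pass through the reaction types in order to differentiate the nonlocal terms \cite[Section 4, Appendices A and B]{IMS21}.

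The contribution of this paper is a proof that needs neither second derivatives nor separate estimates for the reaction types. We first explain it for the reaction $\mathrm{A}+\mathrm{B}\leftrightarrows\mathrm{C}$. Let the random vector $W$, symmetric and of size $\epsilon$, be the separation of an A and a B that bind or have just unbound. Let the C lie on the segment between them, with weights $a$ and $1-a$. Then the \MFM{} can be written as
\begin{align*}
\partial_tA&=D_1\Delta A-\kappa_1\E\big[A(x)B(x+W)\big]+\kappa_2\E\big[C(x+(1-a)W)\big],\\
\partial_tB&=D_2\Delta B-\kappa_1\E\big[A(x-W)B(x)\big]+\kappa_2\E\big[C(x-aW)\big],\\
\partial_tC&=D_3\Delta C+\kappa_1\E\big[A(x-(1-a)W)B(x+aW)\big]-\kappa_2C(x),
\end{align*}
and the \SM{} is the case $W=0$. Write $\nabla_hf=f(\cdot+h)-f$. A typical discrepancy between the two models is $\E[A\,\nabla_WB]$, which for Lipschitz $B$ may be of order $\epsilon$. However, it enters the variation of constants formula only through its integral against a heat kernel $\phi$, and the symmetry of $W$ gives
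\begin{equation}\label{eq:idea}
\E\int\phi A\,\nabla_WB\,dx=-\frac12\,\E\int\nabla_W(\phi A)\,\nabla_WB\,dx .
\end{equation}
Each factor on the right is of order $\epsilon$. The only regularity we need is thus a Lipschitz bound for the \SM, and this takes one line.

The variation of constants formula and the final use of Gronwall's lemma are as in \cite{IMS21}. Related limits have been studied for other equations. Etheridge et al.\ \cite[Section 6.3.1]{EKLRT24} treat a scalar population model with a nonlocal reaction term by comparing integral representations of the solutions. Ca\~nizo and Tassi \cite[Section 4]{CT24} obtain second order convergence for a linear nonlocal Fokker--Planck equation with $C^4$ data, by the classical splitting into stability and consistency that we also use. Identity \eqref{eq:idea} is the usual integration by parts formula of nonlocal diffusion \cite{AMRT10}. Our expansion of a shifted product into increments resembles the commutator identity of Constantin, E and Titi \cite{CET94}. Gaining an order by measuring a consistency error weakly is familiar in numerical analysis as supraconvergence \cite{KMSWW86}. What we add is the observation that these devices, applied to a single formula for all reaction types, replace the regularity theory in \cite{IMS21}. We know of no other proof of the general theorem.

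The paper is arranged as follows. Section \ref{S:setup} states the models and the assumptions. Section \ref{S:main} proves the approximation theorem, using two elementary lemmas proved in Appendix \ref{A:lemmas}. Section \ref{S:ext}, which is not needed for that proof, shows how two of the hypotheses can be removed.

\section{General Setup and Main Assumptions}\label{S:setup}

The setting is that of \cite{IMS21}. Species $S_1,\dots,S_J$ diffuse in $\R^d$ with diffusivities $D_j>0$ and undergo the reactions
\[
\sum_{j=1}^J\alpha_{\ell j}S_j\to\sum_{j=1}^J\beta_{\ell j}S_j,\qquad \ell=1,\dots,L,
\]
each with one or two reactants and at most two products. We put $\vec\alpha^{(\ell)}!=\prod_j\alpha_{\ell j}!$. The \SM, with rate constants $\kappa_\ell>0$, is
\begin{equation}\label{eq:SM}
\partial_t\rho_j=D_j\Delta\rho_j+N_j[\vrho],\qquad
N_j[\vec u]=\sum_{\ell=1}^L\kappa_\ell(\beta_{\ell j}-\alpha_{\ell j})\prod_{k=1}^Ju_k^{\alpha_{\ell k}} .
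\end{equation}

In the \MFM, reactants at positions $\vec z=(z^{(k)}_s)$, where $1\le k\le J$ and $1\le s\le\alpha_{\ell k}$, undergo reaction $\ell$ at rate $K^\epsilon_\ell(\vec z)$. The positions $\vec y=(y^{(k)}_s)$ of the products are then drawn from the placement measure $m^\epsilon_\ell(\vec y\,|\,\vec z)$. The equations are $\partial_t\rho^\epsilon_j=D_j\Delta\rho^\epsilon_j+N^\epsilon_j[\vrho^\epsilon]$, with
\begin{multline}\label{eq:MFM}
N^\epsilon_j[\vec u](x)=\sum_{\ell=1}^L\frac1{\vec\alpha^{(\ell)}!}\int K^\epsilon_\ell(\vec z)
\bigg(\sum_{r=1}^{\beta_{\ell j}}\int\delta(x-y^{(j)}_r)\,m^\epsilon_\ell(\vec y\,|\,\vec z)\,d\vec y
-\sum_{r=1}^{\alpha_{\ell j}}\delta(x-z^{(j)}_r)\bigg)\\
\times\prod_{k=1}^J\prod_{s=1}^{\alpha_{\ell k}}u_k(z^{(k)}_s)\,d\vec z .
\end{multline}
As usual, this means that the integral of $N^\epsilon_j[\vec u]$ against a test function $\phi$ is obtained by replacing each $\delta(x-\cdot)$ with $\phi(\cdot)$.

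We write $\norm{\cdot}$ for the supremum over $x$ and over components, and $\norm{\cdot}_1$ for the norm of $L^1(\R^d)$. Let $\X$ be the space of bounded, uniformly continuous maps $\R^d\to\R^J$, and let $G_j(t)$ be the heat kernel $(4\pi D_jt)^{-d/2}e^{-|x|^2/(4D_jt)}$. As in \cite{IMS21}, a solution of the \SM{} is a function $\vrho\in C([0,T_0],\X)$ with
\begin{equation}\label{eq:mild}
\rho_j(t)=G_j(t)*\rho_j(0)+\int_0^tG_j(t-s)*N_j[\vrho(s)]\,ds ,
\end{equation}
and a solution of the \MFM{} is defined in the same way with $N_j^\epsilon$.

\subsection{Assumptions for the \MFM}\label{SS:assume}

\begin{assumption}\label{As:rate}
For a unimolecular reaction, $K^\epsilon_\ell\equiv k_\ell$. For a bimolecular reaction, $K^\epsilon_\ell(z_1,z_2)=\hat K^\epsilon_\ell(z_1-z_2)$, where $\hat K^\epsilon_\ell/k_\ell$ is an even probability density with second moment $O(\epsilon^2)$.
\end{assumption}

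\begin{assumption}\label{As:place}
The placement measure of a reaction with products has the following form.
\begin{enumerate}
\item[(a)] One reactant, one product: $\delta(y-z)$.
\item[(b)] Two reactants, one product: $\sum_qp_q\,\delta\big(y-a_qz_1-(1-a_q)z_2\big)$.
\item[(c)] Two reactants, two products: $p\,\delta(y_1-z_1)\delta(y_2-z_2)+(1-p)\,\delta(y_1-z_2)\delta(y_2-z_1)$.
\item[(d)] One reactant, two products: $\varrho^\epsilon_\ell(y_1-y_2)\sum_qp_q\,\delta\big(z-a_qy_1-(1-a_q)y_2\big)$, where $\varrho^\epsilon_\ell$ is an even probability density with second moment $O(\epsilon^2)$.
\end{enumerate}
Here $p\in[0,1]$, $(p_q)$ is a finite probability vector and the weights $a_q$ are real. They may depend on the reaction but not on $\epsilon$.
\end{assumption}

These are the assumptions of \cite[Section 2.1]{IMS21}, with radial symmetry weakened to evenness. Let $\bar a$ be the largest $|a_q|$, and let $\mu_\epsilon$ be the largest second moment of the densities $\hat K^\epsilon_\ell/k_\ell$ and $\varrho^\epsilon_\ell$ (an empty maximum is $0$). We set
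\[
\sigma_\epsilon^2=(1+\bar a)^2\mu_\epsilon=O(\epsilon^2),\qquad
\kappa=\max_j\sum_{\ell=1}^L\kappa_\ell(\alpha_{\ell j}+\beta_{\ell j}),\qquad D=\min_jD_j .
\]

\section{Main Results}\label{S:main}

We use two facts about the heat kernel: for all $t>0$ and $h\in\R^d$,
\begin{equation}\label{eq:heat}
\norm{G_j(t)}_1=1,\qquad \norm{\nabla_hG_j(t)}_1\le b(t)|h|,\quad\text{where } b(t)=(\pi Dt)^{-1/2}.
\end{equation}
The second holds because the derivative of $G_j(t)$ along any unit vector has $L^1$ norm $(\pi D_jt)^{-1/2}$. We put $\Gamma=\int_0^{T_0}b(t)\,dt=2\sqrt{T_0/(\pi D)}$.

\subsection{Approximation theorem}

\begin{theorem}\label{thm:main}
Suppose that the assumptions of Section \ref{SS:assume} hold and that $k_\ell=(\vec\alpha^{(\ell)}!)\,\kappa_\ell$. Let $\vrho$ and $\vrho^\epsilon$ solve the \SM{} and the \MFM{} on $[0,T_0]$, and let both be bounded by a constant $M\ge1$ independent of $\epsilon$. Assume that they have the same initial data, whose components are $\Lambda_0$-Lipschitz. Then, with $\Lambda=\Lambda_0+\kappa M^2\Gamma$,
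\begin{equation}\label{eq:main}
\sup_{t\in[0,T_0]}\norm{\vrho^\epsilon(t)-\vrho(t)}\le\kappa\Lambda\,(2\Lambda T_0+M\Gamma)\,e^{2\kappa MT_0}\,\sigma_\epsilon^2=O(\epsilon^2).
\end{equation}
\end{theorem}

\begin{remark}
Functions in $C^1_b(\R^d)$ are Lipschitz, so this contains \cite[Theorem 3.1]{IMS21}. There is no restriction on the size of $T_0$.
\end{remark}

\begin{proof}
By Lemma \ref{lem:form}, with the convention $u_0\equiv1$, the two reaction terms are finite sums
\begin{equation}\label{eq:form}
N^\epsilon_j[\vec u](x)=\sum_nc_n\,\E\big[u_{i_n}(x+\xi_n)\,u_{k_n}(x+\eta_n)\big],\qquad
N_j[\vec u]=\sum_nc_n\,u_{i_n}u_{k_n},
\end{equation}
where $\sum_n|c_n|\le\kappa$ and the shifts $\xi_n,\eta_n$ are symmetric with second moments at most $\sigma_\epsilon^2$. In particular, for $\norm{\vec u},\norm{\vec v}\le M$,
\begin{equation}\label{eq:stab}
\norm{N_j[\vec u]}\le\kappa M^2,\qquad\norm{N^\epsilon_j[\vec u]-N^\epsilon_j[\vec v]}\le2\kappa M\norm{\vec u-\vec v}.
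\end{equation}
Apply $\nabla_h$ to \eqref{eq:mild}, letting it act on the data in the first term and on the kernel in the second. By \eqref{eq:heat} and \eqref{eq:stab},
\begin{equation}\label{eq:lip}
\norm{\nabla_h\rho_j(t)}\le\Lambda_0|h|+\kappa M^2|h|\int_0^tb(t-s)\,ds\le\Lambda|h| .
\end{equation}

Now let $E(t)=\norm{\vrho^\epsilon(t)-\vrho(t)}$, and subtract the two mild equations:
\begin{equation}\label{eq:split}
\begin{split}
\rho^\epsilon_j(t)-\rho_j(t)={}&\int_0^tG_j(t-s)*\big(N^\epsilon_j[\vrho^\epsilon(s)]-N^\epsilon_j[\vrho(s)]\big)\,ds\\
&+\int_0^tG_j(t-s)*\big(N^\epsilon_j[\vrho(s)]-N_j[\vrho(s)]\big)\,ds .
\end{split}
\end{equation}
By \eqref{eq:stab}, the first integrand is bounded by $2\kappa ME(s)$. To bound the second at a point $x$, apply Lemma \ref{lem:parts} to each term of \eqref{eq:form}, with $\phi(y)=G_j(x-y,t-s)$. Its hypotheses are \eqref{eq:heat} and \eqref{eq:lip}, and it gives the bound $\kappa\Lambda\big(2\Lambda+Mb(t-s)\big)\sigma_\epsilon^2$. Hence
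\[
E(t)\le2\kappa M\int_0^tE(s)\,ds+\kappa\Lambda\,(2\Lambda T_0+M\Gamma)\,\sigma_\epsilon^2,
\]
and Gronwall's lemma yields \eqref{eq:main}.
\end{proof}

\section{On Well-posedness and Rough Initial Data}\label{S:ext}

We keep the assumptions of Section \ref{SS:assume} and the relation $k_\ell=(\vec\alpha^{(\ell)}!)\,\kappa_\ell$. We first show that the existence and boundedness of $\vrho^\epsilon$ need not be assumed.

\begin{corollary}\label{cor:exist}
Let the \SM{} have a solution on $[0,T_0]$ that is bounded by $M-1$ and has Lipschitz initial data. Let $\epsilon$ be so small that the bound in \eqref{eq:main} is less than $1$. Then the \MFM{} with the same data has a unique solution on $[0,T_0]$. It is bounded by $M$ and satisfies \eqref{eq:main}.
\end{corollary}

\begin{proof}
We use the following standard fact \cite[Chapter 6, Theorem 1.4]{P83}. For a $C_0$-semigroup on a Banach space and a nonlinearity that is Lipschitz on bounded sets, there is a unique maximal mild solution, and its norm tends to infinity if its lifetime is finite. This applies on $\X$ by \eqref{eq:form} and \eqref{eq:stab}. If $\norm{\vrho^\epsilon(t)}$ reached $M$ at a first time $t_*\le T_0$, then Theorem \ref{thm:main} on $[0,t_*]$ would give $\norm{\vrho^\epsilon(t_*)}<(M-1)+1$, a contradiction.
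\end{proof}

Next we drop all regularity of the initial data, which allows, for example, reactants separated by a sharp interface. The extra ingredient is the classical Carleson estimate for the heat extension of a bounded function (compare \cite{KT01}), which we prove along the way. For bounded Borel functions we take \eqref{eq:form} as the pointwise definition of $N_j^\epsilon$.

\begin{theorem}\label{thm:rough}
Let $\vrho$ and $\vrho^\epsilon$ be Borel functions on $\R^d\times[0,T_0]$, bounded by $M\ge1$, that satisfy the mild equations of the \SM{} and the \MFM{} with the same initial data. Then $\norm{\vrho^\epsilon(t)-\vrho(t)}\le C\sigma_\epsilon^2$ on $[0,T_0]$, where $C$ depends only on $d$, $\kappa$, $M$, $T_0$ and the diffusivities.
\end{theorem}

\begin{proof}
Only the estimate of the second integral in \eqref{eq:split} changes. Insert the product rule \eqref{eq:product} into the identity \eqref{eq:identity}, and bound each product of two increments of $\vrho$ by half the sum of their squares. We see that it suffices to bound
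\[
P=\int_0^t\norm{\nabla_hG_j(t-s)}_1\norm{\nabla_h\rho_i(s)}\,ds,\qquad
Q=\int_0^t\big(G_j(t-s)*|\nabla_h\rho_i(s)|^2\big)(x)\,ds
\]
by $C|h|^2$, uniformly in $i,j,x,t$ and $h$.

Let $v(s)=G_i(s)*\rho_i(0)$. By \eqref{eq:heat}, $v(s)$ is $Mb(s)$-Lipschitz, and as in \eqref{eq:lip}, $\rho_i(s)-v(s)$ is $\kappa M^2\Gamma$-Lipschitz. Since $\int_0^tb(t-s)b(s)\,ds=1/D$, this bounds $P$. It also bounds the contribution to $Q$ of $\rho_i-v$, and that of $v$ for $s\ge t/2$, because $\int_{t/2}^tb(s)^2\,ds=(\log2)/(\pi D)$. Finally, $|\nabla_hv|^2\le|h|^2\int_0^1|\grad v(\cdot+\lambda h)|^2\,d\lambda$, so it remains to show that
\begin{equation}\label{eq:carleson}
\int_0^{t/2}G_j(t-s)*|\grad v(s)|^2\,ds\le C\quad\text{on }\R^d .
\end{equation}

Put $\tau=(1+D_j/D_i)t$. For $s\le t/2$, the ratio of $D_i(\tau-s)$ to $D_j(t-s)$ lies between $1$ and $2(1+D_i/D_j)$. Therefore $G_j(t-s)\le CG_i(\tau-s)$ pointwise. Moreover, for $0<s<\tau$,
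\[
2D_i\,G_i(\tau-s)*|\grad v(s)|^2=-\frac{d}{ds}\Big(G_i(\tau-s)*v(s)^2\Big),
\]
and the function being differentiated takes values in $[0,M^2]$. Integrating in $s$ gives \eqref{eq:carleson}.
\end{proof}

\appendix

\section{Lemmas for Comparing the Two Reaction Terms}\label{A:lemmas}

A random vector $\xi$ is called symmetric if $\xi$ and $-\xi$ have the same law. The first lemma is a change of variables, and is the only place where the reaction types appear.

\begin{lemma}\label{lem:form}
Suppose that the assumptions of Section \ref{SS:assume} hold and that $k_\ell=(\vec\alpha^{(\ell)}!)\,\kappa_\ell$. Fix $j$ and $\epsilon$. There are finitely many numbers $c_n$ with $\sum_n|c_n|\le\kappa$, indices $i_n,k_n\in\{0,\dots,J\}$, and symmetric random vectors $\xi_n,\eta_n$ with second moments at most $\sigma_\epsilon^2$, such that \eqref{eq:form} holds for all $\vec u\in\X$, with $u_0\equiv1$.
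\end{lemma}

\begin{proof}
The sum \eqref{eq:MFM} has one term for each reaction $\ell$ and each reactant or product of species $j$ in that reaction. Fix one such term. Let $z$ be the position of the first reactant. Let $W$ have density $\hat K^\epsilon_\ell/k_\ell$ if the reaction is bimolecular and density $\varrho^\epsilon_\ell$ in case (d), and let $W=0$ otherwise. Let $a$ equal $a_q$ with probability $p_q$, independently of $W$. Assumptions \ref{As:rate} and \ref{As:place} say that the particles are placed as follows.
\[
\begin{array}{c|c|c}
\text{case}&\text{reactants}&\text{products}\\ \hline
\text{(a)}&z&z\\
\text{(b)}&z,\ z+W&z+(1-a)W\\
\text{(c)}&z,\ z+W&z,\ z+W\text{ in an independent random order}\\
\text{(d)}&z&z+(1-a)W,\ z-aW
\end{array}
\]
For (d) we used that $(y_1,y_2)\mapsto(ay_1+(1-a)y_2,\,y_1-y_2)$ preserves Lebesgue measure. A reaction without products has its reactants as in (a) or (b).

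The chosen particle is thus at $z+\theta W$, where the scalar $\theta$ is independent of $W$ and $|\theta|,|1-\theta|\le1+\bar a$. Let $i$ and $k$ be the species of the reactants, with $k=0$ if there is only one. Since $k_\ell/\vec\alpha^{(\ell)}!=\kappa_\ell$, the integral of our term against a test function $\phi$ is
\[
\pm\kappa_\ell\,\E\int\phi(z+\theta W)\,u_i(z)\,u_k(z+W)\,dz
=\pm\kappa_\ell\int\phi(x)\,\E\big[u_i(x-\theta W)\,u_k(x+(1-\theta)W)\big]\,dx,
\]
with sign $+$ for a product and $-$ for a reactant. Take $c_n=\pm\kappa_\ell$, $\xi_n=-\theta W$ and $\eta_n=(1-\theta)W$. These shifts are symmetric because $W$ is symmetric and independent of $\theta$. Reaction $\ell$ contributes $\beta_{\ell j}$ positive and $\alpha_{\ell j}$ negative terms, so $\sum_n|c_n|\le\kappa$, and deleting the shifts gives \eqref{eq:SM}.
\end{proof}

The second lemma produces the factor $\epsilon^2$.

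\begin{lemma}\label{lem:parts}
Let $f$ and $g$ be bounded by $M$ and $\Lambda$-Lipschitz. Let $\norm{\phi}_1=1$ and $\norm{\nabla_h\phi}_1\le b|h|$ for all $h$. Let $\xi$ and $\eta$ be symmetric random vectors, not necessarily independent, with second moments at most $\sigma^2$. Then
\[
R:=\int\phi(y)\Big(\E\big[f(y+\xi)g(y+\eta)\big]-f(y)g(y)\Big)\,dy
\qquad\text{satisfies}\qquad|R|\le\Lambda(2\Lambda+Mb)\,\sigma^2 .
\]
\end{lemma}

\begin{proof}
For $\psi\in L^1$, translation by $h$ gives $\int\psi\,\nabla_{-h}f=-\int\psi(\cdot+h)\,\nabla_hf$. Since $\xi$ is symmetric,
\[
\E\int\psi\,\nabla_\xi f=\frac12\,\E\int\psi\,(\nabla_\xi f+\nabla_{-\xi}f)=-\frac12\,\E\int\nabla_\xi\psi\,\nabla_\xi f ,
\]
and likewise for $g$ and $\eta$. Apply this to the last two terms of the expansion
\[
f(\cdot+\xi)\,g(\cdot+\eta)-fg=\nabla_\xi f\,\nabla_\eta g+g\,\nabla_\xi f+f\,\nabla_\eta g .
\]
Using only that $f$ and $g$ are bounded, we obtain
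\begin{equation}\label{eq:identity}
R=\E\int\Big(\phi\,\nabla_\xi f\,\nabla_\eta g-\tfrac12\nabla_\xi(\phi g)\,\nabla_\xi f-\tfrac12\nabla_\eta(\phi f)\,\nabla_\eta g\Big)\,dy .
\end{equation}
The first term is at most $\Lambda^2\,\E[|\xi||\eta|]\le\Lambda^2\sigma^2$ in absolute value. The product rule
\begin{equation}\label{eq:product}
\nabla_h(\phi g)=\phi\,\nabla_hg+g(\cdot+h)\,\nabla_h\phi
\end{equation}
gives $\norm{\nabla_h(\phi g)}_1\le(\Lambda+Mb)|h|$, and the same bound holds for $\phi f$. So each of the other two terms is at most $\frac12\Lambda(\Lambda+Mb)\sigma^2$ in absolute value.
\end{proof}

\end{document}
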